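\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proc}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gk}{\boldsymbol{k}}
\newcommand{\gG}{\mathfrak g}
\newcommand{\gH}{\mathfrak h}
\newcommand{\gA}{\mathfrak a}
\newcommand{\gB}{\mathfrak b}
\newcommand{\gD}{\mathfrak d}
\newcommand{\gT}{\mathfrak t}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\gsu}{\mathfrak{su}}

\begin{document}

\begin{center}
{\LARGE\bf A SHORT PROOF OF THE COMPLETE\\[2mm]
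DISASSEMBLING THEOREM\\[3mm] FOR LIE ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
Two Lie brackets on a vector space are compatible if their sum is a Lie bracket.
A.\,M.~Vinogradov proved that every finite-dimensional Lie algebra over $\R$, or
over an algebraically closed field of characteristic zero, is an iterated sum of
compatible brackets whose ultimate summands are dyons and triadons. Apart from
abelian direct summands, these are the 2-dimensional non-abelian algebra and the
3-dimensional Heisenberg algebra. We give a short proof of this theorem by
induction on the dimension of the acting algebra in a semi-direct product. Over
an algebraically closed field it needs only linear algebra and Engel's theorem.
Over $\R$ it needs, in addition, one involution for each module over a compact
simple algebra, and we construct this involution directly. The same induction
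extends the theorem to algebraically closed fields of positive characteristic.

\tableofcontents

\section{Introduction}

A Lie bracket can often be written as a sum of simpler Lie brackets on the same
space, any two of which again add up to a Lie bracket. The summands may be treated
in the same way, and one would like to know where this process ends. The answer
was found by Vinogradov \cite[Theorems 5.1 and 5.2]{V}. Over $\R$, and over
algebraically closed fields of characteristic zero, one can always arrive at
\emph{lieons}, i.e., at brackets with a single non-zero product, $[e_1,e_2]=e_2$
or $[e_1,e_2]=e_3$, in a suitable basis. The purpose of this paper is to give a
short proof of this result in its full generality.

To our knowledge, the only proof in the literature is the original one, which
first appeared in \cite{V0}. It reduces the problem to semi-direct products of a
simple algebra and a module, and simplifies these by means of involutions. Most of
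the work goes into finding the involutions. They come from 3-dimensional simple
subalgebras. Over $\R$, the construction involves a study of ``hyper-simple''
algebras, a graded algebra of intertwining operators, the Frobenius theorem on
division algebras, and an analysis of weights modulo~4
\cite[Subsections 5.4--5.10]{V}.

We use pairs of complementary subalgebras instead. If a Lie algebra $\gH$ is the
vector space direct sum of subalgebras $\gA$ and $\gB$, then any semi-direct
product of $\gH$ and a module is the sum of a similar product for $\gA$ and a
similar product for $\gB$. The modules grow, but the acting algebras become
smaller, and this is all an induction requires. To find $\gA$ and $\gB$, it
suffices to sort the eigenvalues of one operator $\ad x$ by sign. This settles the
algebraically closed case with no involutions, no Levi decomposition and no theory
of semi-simple algebras. Over $\R$, only compact simple algebras remain. For them
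an involution is given by one exponential if the rank is at least two, and by a
comparison of two complex conjugations if the rank is one.

The ways of cutting a bracket in two that we use are known. Lie algebras with two
complementary subalgebras were studied by Kosmann-Schwarzbach and Magri
\cite{KSM}. The associated compatible brackets are found in the works of Panasyuk
\cite[Section 4]{Pan} and of Panyushev and Yakimova \cite[Section 3]{PY1}, and our
Lemma~\ref{split} is their construction with a module carried along. The
one-dimensional and solvable cases (Lemma~\ref{line} and Corollary~\ref{solv}) and
the stripping formula (\ref{stripformula}) are due to Vinogradov. We prove all of
these below, so that nothing is assumed from \cite{V}. Our contribution is the
induction that combines them and the short treatment of compact algebras.

Section~\ref{prelim} fixes the notation and lists the textbook facts that we need.
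The whole proof is in Section~\ref{dis}, and ends with Theorems~\ref{closed}
and~\ref{real}. Section~\ref{problems} contains complements, among them the case
of algebraically closed fields of positive characteristic.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
All Lie algebras and modules are finite-dimensional over a ground field $\gk$. As
in \cite{V}, $|\gG|$ is the underlying vector space of a Lie algebra $\gG$. For a
representation $\rho\colon\gH\to\End V$, the semi-direct product
$\gH\oplus_\rho V$ is the space $|\gH|\oplus V$ with the bracket
\[
[x+v,\,y+w]=[x,y]+\rho(x)w-\rho(y)v,\qquad x,y\in\gH,\quad v,w\in V.
\]
Lie algebra structures $\gG_1$ and $\gG_2$ on the same space are
\emph{compatible} if the sum of their brackets satisfies the Jacobi identity. The
resulting structure is written $\gG_1+\gG_2$. An \emph{involution} is an
automorphism whose square is the identity. The superscript $\C$ denotes
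complexification.

\subsection{Standard facts}
The following statements can be found in \cite{Jac,Kn}. The first two hold in any
characteristic. The other three are used only for $\gk=\R$.

\begin{enumerate}
\item[(F1)] Let $\gk$ be algebraically closed and $x\in\gH$. The generalised
eigenspaces $\gH_\lambda$ of $\ad x$ satisfy
$[\gH_\lambda,\gH_\mu]\subset\gH_{\lambda+\mu}$.

\item[(F2)] (Engel) If $\ad x$ is nilpotent for all $x\in\gH$, then $\gH$ is
nilpotent.

\item[(F3)] (Levi, Cartan) A real Lie algebra is the vector space direct sum of
its radical and a semi-simple subalgebra. A semi-simple algebra is a direct sum of
simple ideals, and its Killing form is non-degenerate.

\item[(F4)] Every complex $\gsl(2,\C)$-module is a direct sum of symmetric powers
of $\C^2$. In particular, it has a basis in which $\gsl(2,\R)$ acts by real
matrices and $\diag(1,-1)$ acts by a diagonal integer matrix.

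\item[(F5)] Let $\gH$ be a real simple Lie algebra which is \emph{compact}, i.e.,
has negative definite Killing form, and let $\gT$ be a maximal abelian subalgebra.
Then $\gH^\C$ is simple, with Cartan subalgebra $\gT^\C$. Each coroot $H_\alpha$
lies in $i\gT$ and is the image of $\diag(1,-1)$ under an embedding
$\gsl(2,\C)\to\gH^\C$. If $\dim\gT=1$, then $\gH\cong\gsu(2)$. If $\dim\gT\ge2$,
there are roots $\alpha,\beta$ with $\beta(H_\alpha)=-1$, namely two adjacent
simple roots with $\alpha$ at least as long as $\beta$.
\end{enumerate}

\section{The disassembling problem}\label{dis}

\subsection{Statement of the problem}
Suppose that, in some basis $e_1,\dots,e_n$, the only non-zero products of a Lie
algebra structure are $[e_1,e_2]=-[e_2,e_1]$. The structure is a \emph{dyon} if
$[e_1,e_2]=e_2$, and a \emph{triadon} if $[e_1,e_2]=e_3$. In either case it is
called a \emph{lieon}.

\begin{defi}
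The structures on a given vector space that \emph{can be completely disassembled}
form the smallest set that contains the lieons and the zero structure, and that
contains $\gG_1+\dots+\gG_m$ whenever it contains the mutually compatible
structures $\gG_1,\dots,\gG_m$.
\end{defi}

This is the recursive form of the definition in \cite{V}. If one records the
successive sums for a non-zero structure, omitting zero summands and sums with one
term, one gets a finite tree with lieons at its ends, which is called an a-scheme
there. The zero structure is a matter of convention only in dimensions $0$ and $1$,
where no lieons exist. In higher dimensions it is the sum of a dyon and its
negative.

The problem is to show that every Lie algebra can be completely disassembled. The
following property is better suited to induction.

\begin{defi}
A Lie algebra $\gH$ is \emph{fissile} if $\gH\oplus_\rho V$ can be completely
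disassembled for every representation $\rho\colon\gH\to\End V$.
\end{defi}

Taking $V=0$, we see that a fissile algebra can itself be completely disassembled.

\subsection{Reduction to complementary subalgebras}\label{reduction}
In this subsection the field $\gk$ is arbitrary. We begin with the base of the
induction.

\begin{lem}\label{line}
Lie algebras of dimension at most one are fissile.
\end{lem}

\begin{proof}
If $\gH=0$, then $\gH\oplus_\rho V$ is the zero structure. Let $\gH=\gk x$. Every
$A\in\End V$ defines a Lie algebra structure $\Gamma_A$ on $\gk x\oplus V$ by
$[x,v]=Av$ and $[V,V]=0$. Since $\Gamma_A+\Gamma_B=\Gamma_{A+B}$, all these
structures are mutually compatible. Choose a basis $v_1,\dots,v_m$ of $V$ and write
$\rho(x)$ as a sum of matrices with one non-zero entry each. Then
$\gH\oplus_\rho V=\Gamma_{\rho(x)}$ becomes a sum of structures with a single
product $[x,v_j]=t v_i$, $t\ne0$. Replacing $x$ by $x/t$ shows that such a
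structure is a dyon if $i=j$, and a triadon otherwise.
\end{proof}

A \emph{splitting} of $\gH$ is a pair of subalgebras $\gA,\gB$ such that
$|\gH|=|\gA|\oplus|\gB|$. Neither of them has to be an ideal. The splitting is
\emph{proper} if both are non-zero.

\begin{lem}[The Splitting Lemma]\label{split}
If $(\gA,\gB)$ is a splitting of $\gH$ and both $\gA$ and $\gB$ are fissile, then
$\gH$ is fissile.
\end{lem}

\begin{proof}
Let $\rho$ be a representation of $\gH$ in $V$, and write $y=y_{\gA}+y_{\gB}$ for
$y\in\gH$. The algebra $\gA$ acts on $V$ by $\rho$, and on
$|\gB|\cong|\gH|/|\gA|$ by the quotient of the adjoint action. Let $\gG_1$ be the
semi-direct product of $\gA$ and the module $|\gB|\oplus V$. Symmetrically, let
$\gG_2$ be the semi-direct product of $\gB$ and the module $|\gA|\oplus V$. Both
are Lie algebra structures on $|\gH|\oplus V$. For $a,a'\in\gA$, $b,b'\in\gB$ and
$v,v'\in V$, their brackets are
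\[
\begin{array}{c|cccccc}
      & (a,a') & (a,b)       & (b,b') & (a,v)    & (b,v)    & (v,v')\\ \hline
\gG_1 & [a,a'] & [a,b]_{\gB} & 0      & \rho(a)v & 0        & 0\\
\gG_2 & 0      & [a,b]_{\gA} & [b,b'] & 0        & \rho(b)v & 0
\end{array}
\]
The two rows add up to the bracket of $\gH\oplus_\rho V$. Hence $\gG_1$ and $\gG_2$
are compatible, and $\gH\oplus_\rho V=\gG_1+\gG_2$. By hypothesis, both summands
can be completely disassembled.
\end{proof}

\begin{lem}\label{nonperfect}
If $\dim\gH\ge2$ and $[\gH,\gH]\ne\gH$, then $\gH$ has a proper splitting.
\end{lem}

\begin{proof}
Take a hyperplane containing $[\gH,\gH]$ and a line complementary to it.
\end{proof}

\begin{cor}\label{solv}
Solvable Lie algebras are fissile.
\end{cor}

\begin{proof}
Subalgebras of a solvable algebra are solvable, so the claim follows from the
three lemmas by induction on the dimension.
\end{proof}

\subsection{Algebraically closed fields}
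Here it only remains to find splittings.

\begin{proc}\label{closedsplit}
Over an algebraically closed field of characteristic zero, every Lie algebra $\gH$
of dimension at least two has a proper splitting.
\end{proc}

\begin{proof}
If $\gH$ is nilpotent, Lemma~\ref{nonperfect} applies. Otherwise, by (F2), some
operator $\ad x$ has an eigenvalue $\lambda_0\ne0$. Choose a $\Q$-linear map
$\varphi\colon\gk\to\Q$ with $\varphi(\lambda_0)=1$, and put
\begin{equation}\label{signs}
\gA=\bigoplus_{\varphi(\lambda)>0}\gH_\lambda,\qquad
\gB=\bigoplus_{\varphi(\lambda)\le0}\gH_\lambda .
\end{equation}
By (F1), these are complementary subalgebras. The first contains
$\gH_{\lambda_0}$ and the second contains $x$, so both are non-zero.
\end{proof}

\begin{thm}\label{closed}
Over an algebraically closed field of characteristic zero, every
finite-dimensional Lie algebra is fissile, and hence can be completely
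disassembled.
\end{thm}

\begin{proof}
Use induction on the dimension. Lemma~\ref{line} is the base, and
Proposition~\ref{closedsplit} together with Lemma~\ref{split} is the step.
\end{proof}

\subsection{Real Lie algebras}
From now on in this section, $\gk=\R$. We first determine what the preceding
argument leaves out.

\begin{proc}\label{realsplit}
A real Lie algebra $\gH$ of dimension at least two with no proper splitting is
simple and compact.
\end{proc}

\begin{proof}
By Lemma~\ref{nonperfect}, $\gH$ is not solvable. A Levi decomposition is a
splitting, and so is a decomposition into two ideals. By (F3), $\gH$ is therefore
simple.

Suppose that some $\ad x$, $x\in\gH$, has an eigenvalue with non-zero real part.
Changing the sign of $x$ if necessary, we may assume this real part to be positive.
Then (\ref{signs}) with $\varphi=\re$ is a proper splitting of $\gH^\C$. Complex
conjugation exchanges the generalised eigenspaces for $\lambda$ and $\bar\lambda$,
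so it preserves both summands. Their real points form a proper splitting of $\gH$,
a contradiction.

Thus all eigenvalues of $\ad x$ lie in $i\R$, and $\tr\big((\ad x)^2\big)\le0$, for
every $x\in\gH$. The Killing form is negative semi-definite and non-degenerate,
hence negative definite.
\end{proof}

\medskip
\noindent\textit{Stripping.}
Compact algebras will be treated with Vinogradov's stripping formula, which takes
the following form in our induction.

\begin{lem}\label{strip}
Let $I$ be an involution of $\gG=\gH\oplus_\rho V$ that preserves $\gH$ and $V$. If
the subalgebra $\gH_0=\{x\in\gH\mid Ix=x\}$ is fissile, then $\gG$ can be
completely disassembled.
\end{lem}

\begin{proof}
Let $\gG_0$ and $W$ be the eigenspaces of $I$ for $1$ and $-1$. Then $\gG_0$ is a
subalgebra, $[\gG_0,W]\subset W$ and $[W,W]\subset\gG_0$. Let $\gD$ be the space
$|\gG|$ with the bracket that agrees with that of $\gG$ on $W\times W$ and vanishes
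when either argument is in $\gG_0$. All double brackets in $\gD$ are zero, so $\gD$
is a nilpotent Lie algebra. Moreover,
\begin{equation}\label{stripformula}
\gG=(\gG_0\oplus_{\ad}W)+\gD .
\end{equation}
The algebra $\gG_0$ splits into $\gH_0$ and the abelian algebra $V\cap\gG_0$. It is
fissile by Corollary~\ref{solv} and Lemma~\ref{split}, so the first summand can be
completely disassembled. So can the second, by Corollary~\ref{solv}.
\end{proof}

\medskip
\noindent\textit{Involutions for compact algebras.}
To apply this lemma we need an involution with $\gH_0\ne\gH$.

\begin{proc}\label{invol}
Let $\gH$ be a compact simple Lie algebra and $\rho$ a representation of $\gH$ in a
real vector space $V$. Then $\gG=\gH\oplus_\rho V$ has an involution that preserves
$\gH$ and $V$ and is not the identity on $\gH$.
\end{proc}

\begin{proof}
We use the notation of (F5).

\smallskip
\emph{Case 1: $\dim\gT\ge2$.} Take roots $\alpha,\beta$ with $\beta(H_\alpha)=-1$.
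Since $iH_\alpha\in\gH$, the operator
\[
I=\exp\big(\pi\ad_{\gG}(iH_\alpha)\big)
\]
is an automorphism of the real algebra $\gG$, and it preserves $\gH$ and $V$. By
(F4), $\ad H_\alpha$ is diagonalisable on $\gG^\C$ with integer eigenvalues, so
$I^2=\id$. On the root space of $\beta$ in $\gH^\C$, the operator $I$ equals
$e^{-\pi i}=-1$.

\smallskip
\emph{Case 2: $\gH=\gsu(2)$.} Entrywise conjugation $x\mapsto\bar x$ is a
non-trivial involution of $\gsu(2)$. We extend it to $\gG$.

The space $V^\C$ is a module over $\gH^\C=\gsl(2,\C)$. Let $\kappa$ be the
conjugation of $V^\C$ whose fixed space is $V$, and let $c$ be the conjugation of
coordinates in a basis given by (F4). Both maps are antilinear, and
\begin{equation}\label{conj}
\kappa^2=c^2=\id,\qquad \kappa\rho(x)=\rho(x)\kappa,\qquad
c\rho(x)=\rho(\bar x)c\qquad(x\in\gH).
\end{equation}
The operator $M=c\kappa$ is complex linear, with inverse $\kappa c$. Replacing $c$
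by $\zeta c$, where $|\zeta|=1$, preserves (\ref{conj}) and multiplies the
eigenvalues of $M$ by $\zeta$. These eigenvalues are non-zero and finite in number,
so we may assume that none of them lies in $i\R$. Put
\[
T=M+M^{-1}=c\kappa+\kappa c .
\]
By (\ref{conj}), $T$ commutes with $\kappa$, and so preserves $V$. Also
\begin{equation}\label{twist}
T\rho(x)=\rho(\bar x)T\qquad(x\in\gH).
\end{equation}
The eigenvalues of $T$ are the numbers $z+z^{-1}$, where $z$ is an eigenvalue of
$M$, and
\[
\re(z+z^{-1})=(1+|z|^{-2})\re z\ne0 .
\]
Therefore $V=V_+\oplus V_-$, where $V_+^\C$ (resp., $V_-^\C$) is the sum of the
generalised eigenspaces of $T$ whose eigenvalues have positive (resp., negative)
real part.

If $\bar x=x$, then $\rho(x)$ commutes with $T$ by (\ref{twist}), and so preserves
$V_+$ and $V_-$. If $\bar x=-x$, then $\rho(x)$ anti-commutes with $T$. It then maps
the generalised eigenspace for $\lambda$ into that for $-\lambda$, and hence
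$V_\pm$ into $V_\mp$. This says precisely that
\[
I(x+v_++v_-)=\bar x+v_+-v_-\qquad(x\in\gH,\ v_\pm\in V_\pm)
\]
is an automorphism of $\gG$. Clearly $I^2=\id$.
\end{proof}

\begin{rmk}
In the language of \cite[Subsections 5.4 and 5.6]{V}, the involution of Case~1
gives the first $d$-pair of the 3-dimensional subalgebra attached to $\alpha$, and
$T$ is a splitting operator. Grading a module by the spectrum of such an operator
is an idea from that paper. The product of two conjugations is a classical tool for
comparing real forms; cf.\ \cite[Chapter VI]{Kn}.
\end{rmk}

\begin{thm}\label{real}
Every finite-dimensional real Lie algebra is fissile, and hence can be completely
disassembled.
\end{thm}

\begin{proof}
Use induction on $\dim\gH$, with Lemma~\ref{line} as the base. Let $\dim\gH\ge2$,
and suppose that all algebras of smaller dimension are fissile. If $\gH$ has a
proper splitting, it is fissile by Lemma~\ref{split}. If not, it is simple and
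compact by Proposition~\ref{realsplit}. For any $\rho$, Proposition~\ref{invol} then
gives an involution of $\gH\oplus_\rho V$ with $\dim\gH_0<\dim\gH$. The algebra
$\gH_0$ is fissile by the induction hypothesis, and Lemma~\ref{strip} completes the
proof.
\end{proof}

\section{Some complements and problems}\label{problems}

Nothing in this section is needed for Theorems~\ref{closed} and~\ref{real}.

\medskip
{\bf Positive characteristic.}
It is asked in \cite[Section 8]{V} whether complete disassembling is possible in
non-zero characteristic. For algebraically closed fields it is. In place of
(\ref{signs}) we use the two compatible brackets attached to a cyclic grading. They
go back to Golubchik and Sokolov \cite{GS}; see also \cite{Pan} and
\cite[Section 2]{PY2}.

\begin{proc}
Over an algebraically closed field of characteristic $p>0$, every
finite-dimensional Lie algebra is fissile.
\end{proc}

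\begin{proof}
Use induction on $\dim\gH$. By Corollary~\ref{solv} and (F2), we may assume that
some $\ad_{\gH}x$ has an eigenvalue $\lambda_0\ne0$. Choose an additive map
$\varphi\colon\gk\to\Z/p\Z$ with $\varphi(\lambda_0)=1$. Let
$\gG=\gH\oplus_\rho V$. For $0\le i<p$, let $\gG_i$ be the sum of the generalised
eigenspaces of $\ad_{\gG}x$ with $\varphi(\lambda)=i$. By (F1), this is a
$\Z/p\Z$-grading. Since $\ad_{\gG}x$ preserves $\gH$ and $V$, the algebra $\gG_0$
splits into a proper subalgebra of $\gH$ and an abelian algebra. Hence $\gG_0$ is
fissile.

For $u\in\gG_i$ and $v\in\gG_j$, put $[u,v]'=[u,v]$ if $i+j<p$, and $[u,v]'=0$
otherwise. Put $[u,v]''=[u,v]-[u,v]'$. For $w\in\gG_l$, the double bracket
$[[u,v]',w]'$ equals $[[u,v],w]$ if $i+j+l<p$, and vanishes otherwise. Likewise,
$[[u,v]'',w]''$ equals $[[u,v],w]$ if $i+j+l\ge2p$, and vanishes otherwise. Both
conditions are symmetric in $i,j,l$, so both brackets satisfy the Jacobi identity.
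We obtain a sum $\gG=\gG'+\gG''$ of compatible structures.

The algebra $\gG''$ is nilpotent, because a non-zero product $[u,v]''$ has index
$i+j-p<j$. The algebra $\gG'$ splits into $\gG_0$ and the nilpotent subalgebra
$\gG_1\oplus\dots\oplus\gG_{p-1}$. By Corollary~\ref{solv} and Lemma~\ref{split},
both can be completely disassembled, and therefore so can $\gG$.
\end{proof}

{\bf Other ground fields.}
Vinogradov conjectured that his theorem holds over every field of characteristic
zero. We do not settle this conjecture. Subsection~\ref{reduction} and Levi's
theorem show that, over such a field, a non-fissile algebra of least dimension
would be simple and would have no proper splitting. What is missing for these
algebras is a substitute for Proposition~\ref{invol}.

\begin{thebibliography}{9}

\bibitem{GS} I.\,Z.~Golubchik and V.\,V.~Sokolov, \emph{Compatible Lie brackets and
integrable equations of the principal chiral model type}, Funct. Anal. Appl.
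\textbf{36} (2002), 172--181.

\bibitem{Jac} N.~Jacobson, \emph{Lie Algebras}, Interscience, New York, 1962.

\bibitem{Kn} A.\,W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed.,
Birkh\"auser, Boston, 2002.

\bibitem{KSM} Y.~Kosmann-Schwarzbach and F.~Magri, \emph{Poisson--Lie groups and
complete integrability. I. Drinfeld bigebras, dual extensions and their canonical
representations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{49} (1988),
433--460.

\bibitem{Pan} A.~Panasyuk, \emph{Lie--Poisson pencils related to semisimple Lie
algebras: towards classification}, arXiv:1208.1642.

\bibitem{PY1} D.\,I.~Panyushev and O.\,S.~Yakimova, \emph{Compatible Poisson
brackets associated with 2-splittings and Poisson commutative subalgebras of
$\mathcal S(\mathfrak g)$}, arXiv:2009.05271.

\bibitem{PY2} D.\,I.~Panyushev and O.\,S.~Yakimova, \emph{Periodic automorphisms,
compatible Poisson brackets, and Gaudin subalgebras}, arXiv:2102.10065.

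\bibitem{V0} A.\,M.~Vinogradov, \emph{Assembling Lie algebras from lieons},
arXiv:1205.6096.

\bibitem{V} A.\,M.~Vinogradov, \emph{Particle-like structure of Lie algebras},
J. Math. Phys. \textbf{58} (2017), 071703; arXiv:1707.05717.

\end{thebibliography}

\end{document}
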